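\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[1]
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\lie}{\mathcal{L}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\act}{\mathfrak{I}}
\newcommand{\ham}{\mathfrak{H}}
\newcommand{\tN}{\tilde N}
\newcommand{\tW}{\tilde W}
\newcommand{\tV}{\tilde V}
\newcommand{\tn}{\tilde n}
\newcommand{\tu}{\tilde u}
\newcommand{\tE}{\tilde{\bs E}}
\newcommand{\tJ}{\tilde{\bs J}}

\title{Hamiltonians for a general second-order dilaton gravity theory
on a spacetime with a non-orthogonal outer boundary of arbitrary
causal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hawking-Hunter and Booth-Mann Hamiltonians are extended to every
generally covariant, parity-even theory of a metric and any number of
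dilatons with second-order field equations. The outer boundary may be
timelike, null or spacelike, and may change type from point to point.
The quasilocal energy is given by one formula for all these theories,
and it can be made linear in the evolution generator if and only if
the field equations are quasilinear.
\end{abstract}

\section{Introduction}

The Hamiltonian of a gravitating system in a bounded region consists
of constraints and a surface term. The surface term defines the
quasilocal energy and momenta and enters black hole
thermodynamics~\cite{RT,BY}. One would therefore like to know it for
as many theories and boundaries as possible.

For general relativity with a timelike outer boundary that is not
orthogonal to the time slices, Hawking and Hunter (HH)~\cite{HH} and
Booth and Mann (BM)~\cite{BM} obtained two Hamiltonians from the
action with Hayward's corner term~\cite{Ha}; see also~\cite{Ki,BLY}.
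Cadoni and Mana (CM)~\cite{CM} extended both to spacelike boundaries
and to the Lagrangian
\begin{equation}\label{eq:CM}
\bs L=\frac{\sqrt{-g}}{2\kappa}
\bigl[f(\eta)R+k(\eta)(\nabla\eta)^2+p(\eta)\bigr].
\end{equation}
Their action and, in general, their Hamiltonians diverge when the
boundary becomes null. They observed that this case calls for a
different action.

Later work has gone in two directions. The first concerns the
boundary. In general relativity, Hamiltonians are known for null
boundaries~\cite{Bo} and for horizons of varying signature~\cite{BF},
and actions are known for boundaries of any
type~\cite{PCP,AJG,FC,Ra1}. Null Brown-York quantities are also known
for theories of the form~(\ref{eq:CM})~\cite{BB}. The second
direction concerns the theory. In Lovelock gravity one has the action
for non-null faces~\cite{My,TZ}, for joints~\cite{Ca} and for null
faces~\cite{CP}, and the charges for timelike
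boundaries~\cite{CD,NL}. In Horndeski gravity one has the action for
non-null faces~\cite{PS} and, in three dimensions, for non-null
joints~\cite{SV}. The Hamiltonian of a Galileon in a bounded region of
flat space was found in~\cite{Si}. Covariant phase space methods give
a Hamiltonian once a suitable boundary Lagrangian has been
supplied~\cite{HW}.

To our knowledge, none of these results gives a Hamiltonian for
Horndeski gravity with a null boundary, or for Lovelock gravity with a
boundary that changes type. Such boundaries arise at once in the study
of symmetries. A null translation in flat space, for instance, moves a
sphere along a tube which is null at the two poles and timelike
elsewhere.

In this paper we remove the restrictions on the theory and on the
boundary together. For any number of dilatons, in any dimension, and
assuming second-order field equations, we obtain the following
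results.
\begin{enumerate}
\item There are Hamiltonians of HH and BM type,
Eqs.~(\ref{eq:H1}) and~(\ref{eq:H2}), which generate the field
equations under Dirichlet conditions. They are smooth where the
boundary is null or changes type, with no reference spacetime.
\item The energy density, Eq.~(\ref{eq:E}), is a line integral of the
derivative of the field equations with respect to a single sectional
curvature. The corner momenta are also explicit,
Eq.~(\ref{eq:pi}).
\item The energy can be made linear in the generator, as it is in
general relativity, exactly when the field equations are affine in the
second derivatives.
\end{enumerate}
We use transversal, or rigging, vectors in the sense of~\cite{MS} and
the standard homotopy formula of the variational calculus. The idea of
extracting the momenta of a single hypersurface directly from the
field equations appears in Racsk\'o's work on junction
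conditions~\cite{Ra2}.

Sect.~2 fixes the notation and constructs the action. Sect.~3 contains
the Hamiltonians and their properties. Sect.~4 is a discussion.

\section{Definitions}

The $(d+1)$-dimensional spacetime $\cM$ is foliated by compact
spacelike hypersurfaces $\cS_t$, with $t'\le t\le t''$. Its boundary
consists of the initial and final slices $\cS'$, $\cS''$ and of the
outer boundary $\cB$ swept out by the surfaces $\cP_t=\partial\cS_t$.
Nothing is assumed about the causal type of $\cB$. We abbreviate
$\int_{\cS''}-\int_{\cS'}$ as $\int_\cS$, and
$\int_{\cP''}-\int_{\cP'}$ as $\int_\cP$.

The fields $\Phi^I=(g_{\mu\nu},\eta)$ are the metric and a finite
collection of dilatons, whose label we suppress. They are smooth up to
the boundary. The letter $q$ denotes the fields induced on the surface
under consideration: $(h_{ij},\eta)$ on $\cS_t$, $(\gamma_{ab},\eta)$
on $\cB$, and $(\sigma_{AB},\eta)$ on $\cP_t$. A centred dot denotes
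contraction of the index $I$, and boldface denotes densities.

\subsubsection{The $\cS_t$ hypersurfaces and the $\cP_t$ surfaces}

Let $u$ be the future-pointing unit normal of $\cS_t$, and let $n$ be
the outward unit normal of $\cP_t$ in $\cS_t$. For a vector $e$ normal
to $\cP_t$, we denote by $z_e$ the projection of
$(\lie_eg,\lie_e\eta)$ onto $\cP_t$. It is linear in $e$. The
collection $z$ of these quantities consists of the extrinsic
curvatures of $\cP_t$ and the normal derivatives of the dilatons.

\subsubsection{The $\cB$ boundary}

Let $X=Nu+V$ be a time-flow vector field tangent to $\cB$. An overdot
denotes $\lie_X$. On $\cB$ we split $X$ into parts normal and tangent
to $\cP_t$:
\begin{equation}
X=X_\perp+\tV,\qquad X_\perp=Nu+Wn,\qquad
\lambda\equiv-g(X_\perp,X_\perp)=N^2-W^2 .
\end{equation}
The boundary is timelike, null or spacelike at a point according as
$\lambda$ is positive, zero or negative there.

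We cannot use the unit normal of $\cB$. Instead we choose an auxiliary
function $\tW$ on $\cB$ such that $\lambda+\tW^2>0$ everywhere, and
$W\tW>0$ wherever $\lambda\le0$. For a given metric $\tW=W$ is such a
function, and it remains admissible for all nearby metrics. We set
\begin{equation}\label{eq:alpha}
\tN\equiv\sqrt{\lambda+\tW^2},\qquad v\equiv\tW/\tN,\qquad
\tN\pm\tW=e^{\pm\alpha}(N\pm W).
\end{equation}
The last two equations are compatible. They define a smooth angle
$\alpha$, because $N+W$ and $N-W$ never vanish together. In the frame
\begin{equation}
\tu=u\cosh\alpha-n\sinh\alpha,\qquad \tn=n\cosh\alpha-u\sinh\alpha
\end{equation}
we have $X_\perp=\tN\tu+\tW\tn$. Since $\tN>0$, the vector $\tn$ is
transversal to $\cB$ and points outwards. The number $v$ is the
velocity of the boundary in this frame, and the null points are those
with $|v|=1$. For a timelike boundary the choice $\tW=0$ gives the BM
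frame.

We call $(\gamma_{ab},\eta,\tW)$ on $\cB$ the \emph{boundary data}.
They determine $\lambda$, $\tN$, $v$, $\tV$ and
$z_X\equiv z_{X_\perp}$. A \emph{background term} is a local
functional of the boundary data alone, or such an expression linear in
their variations. Equality up to background terms is written $\doteq$.

\subsubsection{The field equations}

The Lagrangian $\bs L$ is $\sqrt{-g}$ times a scalar built from the
metric, the curvature, the dilatons and finitely many covariant
derivatives, without the Levi-Civita tensor. We take it to be smooth
for all values of the curvature and of the derivatives. Then
\begin{equation}
\delta\bs L=\bs\Xi\cdot\delta\Phi+\partial_\mu\bs\Theta^\mu(\delta),
\end{equation}
with $\bs\Theta^\mu$ covariant~\cite{IW}. Our only further assumption
is that $\bs\Xi_I$ \emph{contains at most second derivatives of the
fields}.

Let $\rho$ be any coordinate, with level sets of any causal type, and
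put $\bs A^\rho_{IJ}\equiv\partial\bs\Xi_I/\partial\Phi^J_{,\rho\rho}$.
We shall use three properties.

(a) The matrix $\bs A^\rho_{IJ}$ is symmetric, because the
linearization of an Euler-Lagrange expression is self-adjoint. It
vanishes if $I$ or $J$ refers to a component $g_{\rho\mu}$. Indeed,
the right-hand side of the Noether identity
$2\nabla_\mu\bs\Xi^{\mu\nu}=\bs\Xi_\eta\nabla^\nu\eta$ has no third
derivatives, so $\bs\Xi^{\rho\nu}$ cannot contain $\Phi_{,\rho\rho}$.

(b) Second derivatives of the metric enter $\bs\Xi$ only through the
Riemann tensor. Hence, for two coordinates $\rho$ and $\tau$, we have
$\partial\bs\Xi/\partial g_{\tau\tau,\rho\rho}
=\partial\bs\Xi/\partial g_{\rho\rho,\tau\tau}$.

(c) The matrix $\bs A^\rho$ does not depend on $\Phi_{,\rho\mu}$, and
$\partial\bs A^\rho_{IJ}/\partial\Phi^K_{,\rho}$ is symmetric in $J$
and $K$.

Property (c) is one of the integrability conditions for second-order
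Euler-Lagrange expressions (cf.~\cite{AD}). We derive it by an
argument that will be needed again. Vary $\int\bs L$ on the side
$\rho\le0$ of a hypersurface $F=\{\rho=0\}$, with compactly supported
variations. The boundary term is
$\vartheta(\delta)=\int_F\bs\Theta^\rho$. Since variations commute,
its curl is
\begin{equation}\label{eq:curl}
\omega(\delta_1,\delta_2)\equiv
\delta_1\vartheta(\delta_2)-\delta_2\vartheta(\delta_1)
=-\int(\delta_1\bs\Xi\cdot\delta_2\Phi-\delta_2\bs\Xi\cdot\delta_1\Phi).
\end{equation}
The left-hand side depends only on finitely many derivatives at $F$.
We may therefore cut off $\delta_1\Phi$ smoothly in a layer of width
$\epsilon$, leaving it unchanged near $F$, and let $\epsilon\to0$. If
$\delta_1\Phi$ vanishes on $F$, the only unbounded quantity in the
layer is $\partial_\rho^2\delta_1\Phi=O(1/\epsilon)$. Integrating it
across the layer gives
\begin{equation}\label{eq:layer}
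\omega(\delta_1,\delta_2)=
-\int_F\delta_2\Phi\cdot\bs A^\rho\cdot\partial_\rho\delta_1\Phi .
\end{equation}
Now let $\delta_1\Phi$ and $\delta_1'\Phi$ both vanish on $F$. Then
$\omega(\delta_1,\delta_1')=0$ for every $\Phi$, and the closure of
$\omega$ gives
$\delta_1\bs A^\rho\cdot\partial_\rho\delta_1'\Phi
=\delta_1'\bs A^\rho\cdot\partial_\rho\delta_1\Phi$ on $F$. The
derivatives $\partial_\rho\delta_1\Phi$ and
$\partial_\rho\partial_\mu\delta_1\Phi$ are arbitrary at a point, so
(c) follows.

Consider next coordinates $(\tau,r,x^A)$ with $\partial_\tau=u$ and
$\partial_r=n$ on $\cP_t$, and define
\begin{equation}\label{eq:m}
\bs m_I\equiv2\frac{\partial\bs\Xi_I}{\partial g_{rr,\tau\tau}}
=\frac{\partial\bs\Xi_I}{\partial\cK},\qquad
\bs C_{IJK}\equiv
\frac{\partial^2\bs\Xi_I}{\partial\Phi^J_{,rr}\,\partial\Phi^K_{,\tau\tau}} .
\end{equation}
Here $\cK=R^{\tau r}{}_{\tau r}$ is the sectional curvature of the
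plane normal to $\cP_t$. In particular, $\bs m$ does not depend on the
normal frame. By (a), $\bs C$ is totally symmetric. By (a) and (b),
$\bs m$ and $\bs C$ have components only along $q=(\sigma_{AB},\eta)$.

By (b) and (c), neither $\bs m$ nor $\bs C$ contains a second
derivative with an index $\tau$ or $r$. In Fermi coordinates around
$\cP_t$, what remains is $q$ and its derivatives along $\cP_t$, the
quantities $z$, and the normal connection. The last can be set to zero
at any point by a choice of frame. Thus $\bs m=\bs m(z)$ and
$\bs C=\bs C(z_u,z_n)$, where the dependence on the intrinsic fields
of $\cP_t$ is understood.

\subsubsection{The general action}

Let $\Phi_s$, $0\le s\le1$, be a path of fields which depends on
$\Phi$ and ends at $\Phi_1=\Phi$. Integrating the definition of the
curl along the path gives the homotopy formula
\begin{equation}\label{eq:hom}
\vartheta(\delta)-\delta\!\int_0^1\!\vartheta_s(\partial_s\Phi_s)\,ds
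=\vartheta_0(\delta\Phi_0)
+\int_0^1\!\omega_s(\partial_s\Phi_s,\delta\Phi_s)\,ds ,
\end{equation}
where the subscript $s$ means evaluation at $\Phi_s$. If a vector
field $\zeta$ vanishes on $F$, invariance of the action gives
$\vartheta(\lie_\zeta\Phi)=-\int\bs\Xi\cdot\lie_\zeta\Phi$, and
cutting off $\zeta$ shows that this is zero. We may therefore evaluate
(\ref{eq:hom}) in field-dependent coordinates, provided they are fixed
on $F$.

We begin with the slices. In Gaussian coordinates $(\tau,y)$ around a
slice, take $\Phi_s(\tau,y)=\Phi(s\tau,y)$. Then $\vartheta_0=0$,
because $\Phi_0$ and $\delta\Phi_0$ are even under $\tau\to-\tau$.
Define
\begin{equation}\label{eq:P}
\bs\ell\equiv-\int_0^1\bs\Theta^\tau_s(\partial_s\Phi_s)\,ds,\qquad
\bs P_I\equiv-\int_0^1\bs A^\tau_{IJ}(\Phi_s)\,\Phi^J_{,\tau}\,ds .
\end{equation}
By (\ref{eq:layer}) and (\ref{eq:hom}), the expression
$\bs\Theta^\tau+\delta\bs\ell-\bs P\cdot\delta q$ integrates to zero
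for all compactly supported variations. It is therefore a divergence
on the slice. Thus $\act_1\equiv\int_\cM\bs L+\int_\cS\bs\ell$
satisfies
\begin{equation}\label{eq:I1}
\delta\act_1=\int_\cM\bs\Xi\cdot\delta\Phi+\int_\cS\bs P\cdot\delta q
+\vartheta_\cB(\delta),
\end{equation}
where $\vartheta_\cB$ is a local expression on $\cB$, $\cP'$ and
$\cP''$. The cutoff argument shows that $\vartheta_\cB$ is insensitive
to diffeomorphisms which preserve the slices and fix $\cB$ pointwise.

By (c), $\bs P$ depends only on $q$, its first two spatial
derivatives, and the undifferentiated velocities $q_{,\tau}$.
Moreover, $\partial\bs P/\partial q_{,\tau}=-\bs A^\tau$. If $r$ is
the signed distance from $\cP_t$ within the slice, we have on $\cP_t$
\begin{equation}\label{eq:dP}
\frac{\partial\bs P_I}{\partial h_{rr,\tau}}=-\tfrac12\bs m_I,\qquad
-\frac{\partial\bs P_I}{\partial q^J_{,rr}}=
\int_0^1\bs C_{IJK}(sz_u,z_n)\,z_u^K\,ds\equiv\bs c_{IJ}.
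\end{equation}

We now compute the curl $\omega_\cB$ of $\vartheta_\cB$ when
$\delta_1$ preserves the boundary data. By (\ref{eq:I1}), it equals
the right-hand side of (\ref{eq:curl}) plus
\begin{equation}\label{eq:slice}
-\int_\cS(\delta_1\bs P\cdot\delta_2q-\delta_2\bs P\cdot\delta_1q).
\end{equation}
On $\cB$, the variation $\delta_1g$ is the symmetrized product of the
conormal and a covector. Hence
$\delta_1\Phi=\delta'\Phi+\lie_\zeta\Phi$, where $\delta'\Phi$ and
$\zeta$ vanish on $\cB$. We cut off both in a layer of width
$\epsilon$ around $\cB$.

In the bulk, $\lie_\zeta\Phi$ and $\lie_\zeta\bs\Xi$ stay bounded.
Only $\delta'$ contributes, and it gives (\ref{eq:layer}).

On the slices $\delta_1q$ stays bounded, so the second term in
(\ref{eq:slice}) drops out. The part of $\zeta$ tangent to the slice
changes $\bs P$ by a bounded Lie derivative and leaves $\alpha$ and
$z$ unchanged, so it can be ignored. The normal part $\zeta^\perp u$
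changes $q$ by $O(\epsilon)$. Up to bounded terms, it leaves
$\eta_{,\tau}$ unchanged and changes $h_{ij,\tau}$ by
$2D_iD_j\zeta^\perp$, where $D_i$ is the covariant derivative of $h$.
It also tilts the slice by $\delta_1\alpha=\partial_r\zeta^\perp$. The
variation $\delta'$ leaves $\alpha$ unchanged, and changes $q$ by
$O(\epsilon)$ and the velocities by bounded amounts.
Eq.~(\ref{eq:dP}) then gives
\begin{equation}
\delta_1\bs P=-\bs m\,\partial_r^2\zeta^\perp
-\bs c\cdot\partial_r^2\delta_1q+O(1).
\end{equation}
We integrate across the layer and use
$\partial_r\delta_1q=\delta_1z_n$ on $\cP_t$. The result is
\begin{equation}\label{eq:omegaB}
\omega_\cB(\delta_1,\delta_2)=
-\int_\cB\delta_2q\cdot\bs A^\rho\cdot\partial_\rho\delta'\Phi
+\int_\cP\delta_2q\cdot(\bs m\,\delta_1\alpha+\bs c\cdot\delta_1z_n),
\end{equation}
where $\rho$ is any outward coordinate vanishing on $\cB$. The causal
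type of $\cB$ has played no role. In the last integral only
$\delta_2\sigma_{AB}$ and $\delta_2\eta$ appear.

It remains to choose a path. Let $(\rho,y^a)$ be the coordinates
obtained by following the geodesics tangent to $\tn$, with $y^0=t$ on
$\cB$. Then $g_{\rho\rho}=1$ and $g_{\rho a}=\tW\delta^0_a$ do not
depend on $\rho$. Replace $\rho$ by $s\rho$ in the components of
$\Phi$ and in the function $t$, obtaining $\Phi_s$ and $t_s$. On $\cB$
we have $dt_s=(1-s)\,dy^0+s\,dt$. This is timelike, since $dy^0$ and
$dt$ are timelike and have the same orientation. Using $t_s$ as the
time coordinate, we get a path of fields near $\cB$ with fixed
spacelike slices.

The boundary data are constant along this path, and they determine
$\Phi_0$. The angle $\alpha_s$ runs from $0$ to $\alpha$, and $z$
takes the values $z_s$ given by
\begin{equation}\label{eq:zs}
(z_s)_{\tn}=s\,z_{\tn},\qquad (z_s)_X=z_X .
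\end{equation}
We define the action by
\begin{equation}\label{eq:I}
\act\equiv\act_1-\int_0^1\vartheta_{\cB,s}(\partial_s\Phi_s)\,ds .
\end{equation}
The term $\vartheta_{\cB,0}(\delta\Phi_0)$ is a background term, so
Eqs.~(\ref{eq:hom}), (\ref{eq:I1}) and (\ref{eq:omegaB}) give
\begin{equation}\label{eq:dI}
\delta\act\doteq\int_\cM\bs\Xi\cdot\delta\Phi+\int_\cS\bs P\cdot\delta q
+\int_\cB\bs\Pi\cdot\delta q+\int_\cP\bs\pi\cdot\delta q ,
\end{equation}
with the momenta
\begin{align}
\bs\Pi_I&=-\int_0^1\bs A^\rho_{IJ}(\Phi_s)\,\Phi^J_{,\rho}\,ds,
\label{eq:Pi}\\
\bs\pi_I&=\int_0^1\bigl[\bs m_I\,\partial_s\alpha_s
+\bs c_{IJ}\,\partial_s(z_s)^J_{n_s}\bigr]ds .\label{eq:pi}
\end{align}
In (\ref{eq:pi}), $\bs m$ and $\bs c$ are evaluated on $z_s$, in the
frame $(u_s,n_s)$ which makes the angle $\alpha_s$ with $(\tu,\tn)$.

Comparing the curl of (\ref{eq:dI}) with (\ref{eq:omegaB}), we find
that at fixed boundary data
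\begin{equation}\label{eq:exact}
\delta\bs\Pi=-\bs A^\rho\cdot\delta\Phi_{,\rho},\qquad
\delta\bs\pi=\bs m\,\delta\alpha+\bs c\cdot\delta z_n .
\end{equation}
Hence the integral (\ref{eq:pi}) depends only on the end points of the
path, and one may evaluate it with $\alpha_s=s\alpha$.

\section{Derivation of the Hamiltonians}

We first put the action in canonical form. By construction
$\act=\int L_t\,dt$, where $L_{t''}=d\act/dt''$. The action depends
only on the region $\cM$, the fields and the vector $\tn$, so moving
the final slice is equivalent to dragging the fields and $\tn$. Thus
$L_{t''}$ is the variation of $\act$ under $\xi=\psi(t)X$, where
$\psi=1$ near $t''$ and $\psi=0$ near $t'$. Under this variation
$\tW dt$ transforms as a one-form on $\cB$.

We have $\lie_\xi g=\psi\lie_Xg+\dot\psi\,(dt\otimes X+X\otimes dt)$,
and similarly for $\gamma$. Insert this in (\ref{eq:dI}) and shrink
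the support of $\psi$ to $t''$. In the integrals over $\cM$ and $\cB$
only the terms containing $\dot\psi$ survive, and background terms
remain background terms. We obtain
\begin{equation}\label{eq:L}
L_t\doteq\int_{\cS_t}(\bs P\cdot\dot q-N\bs H^\perp-V^i\bs H_i)
+\int_{\cP_t}(\bs\pi\cdot\dot q+2\bs\Pi^t{}_aX^a),
\end{equation}
where $\bs H^\perp\equiv-2\bs\Xi^t{}_\nu u^\nu$ and
$\bs H_i\equiv-2\bs\Xi^t{}_i$. By (a), these constraints depend only
on the Cauchy data.

To evaluate the last term, note that
$\gamma_{ab}X_\perp^b=-\lambda\,\partial_at$. Hence
\begin{equation}\label{eq:EJ}
-2\bs\Pi^t{}_aX^a=\tN\tE-\tV^A\tJ_A,\qquad
\tN\tE\equiv2\lambda\bs\Pi^{tt},\qquad \tJ_A\equiv2\bs\Pi^t{}_A .
\end{equation}
Choose the coordinates on $\cB$ so that $\partial_t=X_\perp$. By (a)
and (b),
\begin{equation}
\bs A^\rho_{(tt)J}=\frac{\partial\bs\Xi_J}{\partial g_{tt,\rho\rho}}
=\frac{\partial\bs\Xi_J}{\partial g_{\rho\rho,tt}} ,
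\end{equation}
and this vanishes unless $J$ refers to $\sigma_{AB}$ or $\eta$. The
metric of the $(t,\rho)$ plane has determinant $-\tN^2$. Therefore
$R_{t\rho t\rho}=-\tN^2\cK$ and $\sqrt{-g}=\tN\sqrt\sigma$, so that
$\bs A^\rho_{(tt)J}=\bs m_J/2\tN$. Eq.~(\ref{eq:Pi}) now gives
\begin{equation}\label{eq:E}
\bs\Pi^{tt}=-\frac1{2\tN}\int_0^1\bs m(z_s)\cdot z_{\tn}\,ds,\qquad
\tE=-(1-v^2)\int_0^1\bs m(z_s)\cdot z_{\tn}\,ds .
\end{equation}

We repeat the argument with $\xi=\psi(t)Z$, where $Z$ is tangent to
the slices and to $\cB$. The region does not move, so
\begin{equation}\label{eq:spatial}
0\doteq\int_{\cS_t}(\bs P\cdot\lie_Zq-Z^i\bs H_i)
+\int_{\cP_t}(\bs\pi\cdot\lie_Zq+Z^A\tJ_A).
\end{equation}
Taking $Z$ to vanish near $\cB$ shows that
$\bs H_i=-2D_j\bs P^j{}_i+\bs P_\eta D_i\eta$. It follows that, for
any $Z$ tangent to the slices,
\begin{equation}\label{eq:J}
\int_{\cS_t}\bs P\cdot\lie_Zq=\int_{\cS_t}Z^i\bs H_i
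-\int_{\cP_t}Z^i\bs J_i,\qquad
\bs J_i\equiv-2\frac{\sqrt\sigma}{\sqrt h}\,n_j\bs P^j{}_i .
\end{equation}
Substituting this in (\ref{eq:spatial}), with $Z=\tV$ on $\cP_t$, we
find
\begin{equation}\label{eq:JJ}
\int_{\cP_t}\tV^A\tJ_A\doteq
\int_{\cP_t}(\tV^A\bs J_A-\bs\pi\cdot\lie_{\tV}q).
\end{equation}

\subsubsection{First Hamiltonian}

Following HH, we let the generator be any time-flow vector field
$X'=Nu+V'$, not necessarily tangent to $\cB$, and transform only the
bulk variables:
\begin{equation}
\ham\equiv\int_{\cS_t}\bs P\cdot\lie_{X'}q-L_t .
\end{equation}
We apply (\ref{eq:J}) to $Z=V'-V$. We then use (\ref{eq:L}),
(\ref{eq:JJ}), and the relations $V=Wn+\tV$ and
$\dot q=z_X+\lie_{\tV}q$ on $\cP_t$. This gives
\begin{gather}
\ham\doteq\int_{\cS_t}(N\bs H^\perp+V'^i\bs H_i)
+\int_{\cP_t}(N\bs E-V'^i\bs J_i),\label{eq:H1}\\
N\bs E\equiv\tN\tE+Wn^i\bs J_i-\bs\pi\cdot z_X .
\end{gather}
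The last term generalizes the tilting term of HH. It depends
explicitly on the angle $\alpha$.

\subsubsection{Second Hamiltonian}

Following BM, we take the generator $X$ tangent to $\cB$ and include
the corner variables in the Legendre transformation:
\begin{equation}
\tilde\ham\equiv\int_{\cS_t}\bs P\cdot\dot q
+\int_{\cP_t}\bs\pi\cdot\dot q-L_t .
\end{equation}
Eqs.~(\ref{eq:L}), (\ref{eq:EJ}) and (\ref{eq:JJ}) give
\begin{subequations}\label{eq:H2}
\begin{align}
\tilde\ham&\doteq\int_{\cS_t}(N\bs H^\perp+V^i\bs H_i)
+\int_{\cP_t}(\tN\tE-\tV^A\tJ_A)\label{eq:H2a}\\
&\doteq\int_{\cS_t}(N\bs H^\perp+V^i\bs H_i)
+\int_{\cP_t}(\tN\tE-\tV^A\bs J_A+\bs\pi\cdot\lie_{\tV}q).
\label{eq:H2b}
\end{align}
\end{subequations}
The first form shows that the surface term does not depend on the
angle at which the slices meet $\cB$. The second shows that it
involves only the Cauchy data, the lapse and shift, and $\tW$.

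To see that $\tilde\ham$ generates the dynamics, we differentiate
(\ref{eq:dI}) with respect to $t''$ and express $\delta L_t$ through
$\tilde\ham$. For arbitrary fields and variations we obtain
\begin{equation}\label{eq:law}
\begin{split}
\delta\tilde\ham\doteq{}&
\int_{\cS_t}(\delta\bs P\cdot\dot q-\dot{\bs P}\cdot\delta q)
+\int_{\cP_t}(\delta\bs\pi\cdot\dot q-\dot{\bs\pi}\cdot\delta q)\\
&-\int_{\cS_t}\bs\Xi\cdot\delta\Phi
-\int_{\cP_t}(\bs\Pi^{ab}\delta\gamma_{ab}+\bs\Pi_\eta\,\delta\eta).
\end{split}
\end{equation}
This extends Kijowski's generating formula~\cite{Ki}. If the boundary
data are prescribed, with any time dependence, then the last integral
and the background terms vanish. We conclude that \emph{under
Dirichlet conditions, Hamilton's equations for $\tilde\ham$ are
equivalent to the field equations, whatever the causal type of $\cB$}.
For $X'=X$ we have $\ham=\tilde\ham-\int_{\cP_t}\bs\pi\cdot\dot q$, so
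the same holds for $\ham$ with the corner pair omitted.

Eq.~(\ref{eq:law}) is an identity in the fields and their velocities.
Wherever (\ref{eq:P}) can be solved for the velocities, it becomes an
identity in the canonical variables. As in Lovelock
gravity~\cite{TZ}, there may be several solutions, and the identity
then holds on each branch.

\subsubsection{Background terms}

Background terms are the only freedom in the construction. Let $\act'$
differ from $\act$ by local terms on $\cB$, $\cP'$ and $\cP''$, and
suppose that its variation at fixed boundary data has no contribution
from these surfaces. Then $\act'-\act$ is constant along every path
with fixed data. It therefore equals its value at $\Phi_0$, which is a
background term. In particular, a change of $\tW$ alters the action
only by a background term.

Let us compare with CM. For the theory (\ref{eq:CM}), put
$\bs a\equiv\sqrt\sigma f/\kappa$. Then
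\begin{equation}
\bs m\cdot\delta q=\delta\bs a,\qquad\bs c=0,\qquad
\bs\pi\cdot\delta q=\alpha\,\delta\bs a,\qquad
\tN\tE=-\frac{\lambda}{\tN}\lie_{\tn}\bs a ,
\end{equation}
and $n^i\bs J_i=\lie_u\bs a$. For $\tW=0$, Eqs.~(\ref{eq:H1}) and
(\ref{eq:H2b}) are the two CM Hamiltonians.

For both timelike and spacelike boundaries, the surface term of the
second CM Hamiltonian can be written as
\begin{equation}
\int_{\cP_t}\bigl[-(N\lie_n+W\lie_u)\bs a-\tV^A\bs J_A
+\alpha_{\rm CM}\lie_{\tV}\bs a\bigr],\qquad
\alpha_{\rm CM}=-\tfrac12\ln\Bigl|\frac{N+W}{N-W}\Bigr| .
\end{equation}
We have $Nn+Wu=(\lambda/\tN)\tn+vX_\perp$. By (\ref{eq:alpha}),
$\alpha-\alpha_{\rm CM}=b(v)\equiv\frac12\ln|(1+v)/(1-v)|$. With our
Hamiltonians in the forms (\ref{eq:H1}) and (\ref{eq:H2b}), it follows
that
\begin{equation}\label{eq:compare}
\begin{split}
\tilde\ham_{\rm CM}-\tilde\ham&=
-\int_{\cP_t}\bigl[v\,\lie_{X_\perp}\bs a+b(v)\,\lie_{\tV}\bs a\bigr],\\
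\ham_{\rm CM}-\ham&=\int_{\cP_t}[b(v)-v]\,\lie_{X_\perp}\bs a .
\end{split}
\end{equation}
Both differences are background terms. They contain the whole
logarithmic divergence which CM found in the null limit.

\subsubsection{Null and non-transversal outer boundaries}

Eqs.~(\ref{eq:pi}) and (\ref{eq:E}) are smooth in $z$, $\alpha$ and
$v$, and $\tN$ is positive. Hence \emph{the action and both
Hamiltonians are smooth at null points, also under variations which
change the causal type of $\cB$}.

At a null point $\tE$ vanishes, in every theory of our class. The
momentum $\bs\Pi^{tt}$ stays finite, and by (\ref{eq:law}) it is
conjugate to $-\lambda$. A canonical pair of this kind, associated
with a change in the type of the boundary, was found for general
relativity in~\cite{AJG}.

The boundary becomes tangent to the slices when $N\to0$ with $W\ne0$.
Choose $\tW$ with the sign of $W$ and with $|\tW|>|W|$. Then $\tN$
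stays positive and $\alpha$ stays finite. The expressions
(\ref{eq:H1}) and (\ref{eq:H2b}) are therefore regular in this limit
too, at fixed Cauchy data.

\subsubsection{Dependence on the generator}

In the theory (\ref{eq:CM}) the energy term equals
$-(N\lie_n+W\lie_u)\bs a$ up to a background term, and so it is linear
in $X_\perp$. This is why the quasilocal energy and normal momentum
transform as a vector under boosts~\cite{BLY}. We now determine which
theories share this property.

Write $X_\perp=\nu_+(u+n)+\nu_-(u-n)$ and $z_\pm=z_u\pm z_n$. We say
that the energy \emph{can be made linear} if, for $(\nu_+,\nu_-)$ in
an open set,
\begin{equation}\label{eq:lin}
\tN\tE=\nu_+\bs e_+(z)+\nu_-\bs e_-(z)+\bs e_0(\nu_+,\nu_-,\tW,z_X),
\end{equation}
where the functions $\bs e$ may also depend on the intrinsic fields of
$\cP_t$.

We first need the identity
\begin{equation}\label{eq:mC}
\frac{\partial\bs m_I}{\partial z_n^J}=\bs C_{IJK}\,z_n^K .
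\end{equation}
To prove it, use Gaussian coordinates around a timelike hypersurface
$r=0$ through $\cP_t$ with normal $n$. Let $I$ and $J$ refer to
$\sigma_{AB}$ or $\eta$. By (c), $\bs A^r_{IJ}$ depends on the Riemann
tensor and on $\nabla_\mu\nabla_\nu\eta$ only through components with
no index $r$. By the Gauss equation, $g_{\tau\tau,r}$ enters these
only in
\begin{equation}
\begin{split}
R_{\tau A\tau B}&=-\tfrac12\bigl(\sigma_{AB,\tau\tau}
+\tfrac12g_{\tau\tau,r}\,\sigma_{AB,r}\bigr)+\dots,\\
\nabla_\tau\nabla_\tau\eta&=\eta_{,\tau\tau}
+\tfrac12g_{\tau\tau,r}\,\eta_{,r}+\dots
\end{split}
\end{equation}
Hence $\partial\bs A^r_{IJ}/\partial g_{\tau\tau,r}
=\frac12\bs C_{IJK}z_n^K$. By (c), the same derivative equals
$\partial\bs A^r_{I(\tau\tau)}/\partial z_n^J
=\frac12\partial\bs m_I/\partial z_n^J$. This proves (\ref{eq:mC}).

Suppose that (\ref{eq:lin}) holds. The variation
$\delta z_\pm=\pm\nu_\mp\chi$ leaves $z_X$ fixed and has
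$\delta z_{\tn}=\frac12\tN\chi$. Since $\lambda=4\nu_+\nu_-$,
Eq.~(\ref{eq:exact}) gives
$\delta(\tN\tE)=-2\nu_+\nu_-\,\bs m\cdot\chi$. Writing
$\partial_\pm=\partial/\partial z_\pm$, we get
\begin{equation}
\nu_+\nu_-(\partial_+\bs e_+-\partial_-\bs e_-)
-\nu_+^2\,\partial_-\bs e_++\nu_-^2\,\partial_+\bs e_-
=-2\nu_+\nu_-\,\bs m .
\end{equation}
The coefficients of $\nu_\pm^2$ show that $\bs e_+$ does not depend on
$z_-$, nor $\bs e_-$ on $z_+$. Thus $\bs m$ is a function of $z_+$
plus a function of $z_-$. Frame independence means that
$\bs m(\mu z_+,z_-/\mu)=\bs m(z_+,z_-)$ for all $\mu>0$. By continuity
$\bs m(z_+,0)=\bs m(0,0)=\bs m(0,z_-)$, and so $\bs m$ does not depend
on $z$ at all.

Eq.~(\ref{eq:mC}) now gives $\bs C_{IJK}z_n^K=0$. By (c) and the
symmetry of $\bs C$, the derivative
$\partial\bs C_{IJK}/\partial z_n^L$ is totally symmetric.
Differentiating with respect to $z_n$, we find
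\begin{equation}
\frac{d}{d\mu}\bigl[\mu\,\bs C(z_u,\mu z_n)\bigr]=0 .
\end{equation}
The bracket vanishes at $\mu=0$, and hence $\bs C=0$.

The tensor $\bs C$ is the second derivative of $\bs\Xi$, as a function
of $\Phi_{,\mu\nu}$, in the directions $dr\otimes dr$ and
$d\tau\otimes d\tau$. By (c), it is unchanged when a multiple of $dr$
is added to $d\tau$. Any timelike plane is normal to some spacelike
surface, so this second derivative vanishes for an open set of pairs
of covectors. Being polynomial in the covectors, it vanishes for all
pairs. Squares of covectors span the symmetric tensors, and therefore
$\bs\Xi$ is affine in $\Phi_{,\mu\nu}$.

Conversely, suppose that $\bs\Xi$ is affine in $\Phi_{,\mu\nu}$. Then
$\bs C=0$, and (\ref{eq:mC}) holds in every normal frame, so $\bs m$
does not depend on $z$. Eq.~(\ref{eq:E}) becomes
\begin{equation}
\tN\tE=-\bs m\cdot(Nz_n+Wz_u)+v\,\bs m\cdot z_X ,
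\end{equation}
which has the form (\ref{eq:lin}). We conclude that \emph{the energy
can be made linear in the generator, for all surfaces and fields, if
and only if the field equations are affine in the second derivatives}.

\subsubsection{Examples}

To obtain the energy of a given theory, one reads off the coefficient
of $\cK$ in its field equations. For the Lovelock Lagrangian
$c_p\sqrt{-g}\,2^{-p}\delta^{\mu_1\dots\mu_{2p}}_{\nu_1\dots\nu_{2p}}
R^{\nu_1\nu_2}_{\mu_1\mu_2}\cdots
R^{\nu_{2p-1}\nu_{2p}}_{\mu_{2p-1}\mu_{2p}}$ this gives
\begin{equation}
\bs m^A{}_B=p\,c_p\,2^{1-p}\sqrt\sigma\,
\delta^{AA_1\dots A_{2p-2}}_{BB_1\dots B_{2p-2}}
R^{B_1B_2}_{A_1A_2}\cdots R^{B_{2p-3}B_{2p-2}}_{A_{2p-3}A_{2p-2}} .
\end{equation}
The tangential components of the spacetime curvature are quadratic in
$z$, by the Gauss equation, so the integrand of (\ref{eq:E}) is a
polynomial in $s$.

Consider next the Horndeski Lagrangian
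\begin{equation}
\sqrt{-g}\,\bigl\{G_2-G_3\Box\eta+G_4R
+G_{4Y}\bigl[(\Box\eta)^2-(\nabla_\mu\nabla_\nu\eta)^2\bigr]\bigr\},
\end{equation}
where the $G_i$ are functions of $\eta$ and
$Y=-\frac12(\nabla\eta)^2$. Put $w=(\lie_n\eta)^2-(\lie_u\eta)^2$ and
$\eta_A=\partial_A\eta$. Let $S_{AB}$ be the projection of
$\nabla_\mu\nabla_\nu\eta$ onto $\cP_t$, and $S$ its trace. The field
equations of~\cite{KYY,PS} give
\begin{equation}
\begin{split}
\bs m^{AB}/\sqrt\sigma={}&(G_4+wG_{4Y})\,\sigma^{AB}
+G_{4Y}\,\eta^A\eta^B,\\
\bs m_\eta/\sqrt\sigma={}&wG_{3Y}+2G_{4\eta}+2G_{4Y}S
+2G_{4Y\eta}(\eta^A\eta_A-w)\\
&-2G_{4YY}(S^{AB}\eta_A\eta_B+wS).
\end{split}
\end{equation}
The quintic Horndeski term is handled by the same substitution.
Already a cubic Galileon term, with $G_{3Y}\ne0$, makes $\bs m$ depend
on $z$, and its energy cannot be made linear.

\section{Discussion}

We have obtained two Hamiltonians, Eqs.~(\ref{eq:H1})
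and~(\ref{eq:H2}), for all parity-even second-order theories of a
metric and dilatons. No classification of these theories was needed.
The class includes Lovelock gravity, Lovelock terms with dilaton
couplings, Horndeski gravity and its second-order multi-field
extensions. For the Lagrangian (\ref{eq:CM}) we recover the CM
Hamiltonians, up to the background terms (\ref{eq:compare}).

The two Hamiltonians keep the complementary roles which they have in
general relativity. The first accepts generators transversal to the
boundary, but depends explicitly on the angle. The second requires a
tangent generator and has no such dependence. Since the boundary may
now have any causal type, the tangency requirement is mild: it is
enough that the normal part of the generator vanish nowhere on
$\cP_t$. For quasilinear theories the surface term can be made linear
in the generator at fixed angle, and it then extends to points where
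the normal part vanishes.

The price of this uniform treatment is the auxiliary function $\tW$.
It has no effect on the dynamics, but it does affect the zero of the
energy. A numerical value of the energy therefore still requires a
choice of background term, for example by an embedding in a reference
spacetime as in~\cite{BY,CM}.

Our results are identities between local functionals. They do not
assert that the initial-boundary value problem with Dirichlet data has
solutions. For a spacelike boundary, in particular, the boundary data
cannot be chosen freely once the initial data are given. We have also
not considered Lagrangians containing the Levi-Civita tensor, for
which the reflection argument preceding Eq.~(\ref{eq:P}) would have to
be modified.

\end{document}
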